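\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\link}{link}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ht}{\widetilde H}

\begin{document}

\title[Depth functions in small degree]{Depth functions of monomial ideals of small degree with applications to powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the depth functions of quadratic monomial ideals are precisely the non-increasing functions, and that after a shift each of them comes from a simple graph. A sharp bound for the index of depth stability explains why the shift is needed, and its extremal examples disprove a prediction of Hien, Lam and Trung. We also realize every convergent function by a monomial ideal generated in degrees at most $4$, and show that $4$ is optimal.
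\end{abstract}

\maketitle

\section*{Introduction}

The depth function of a graded ideal $I$ in a polynomial ring $S$ is the function $f(k)=\depth(S/I^k)$, $k\geq 1$. It is convergent, that is, eventually constant, by a theorem of Brodmann \cite{Br}. The point at which it becomes constant is denoted by $\dstab(f)$ or $\dstab(I)$. Herzog and Hibi \cite{HH} conjectured that there is no other restriction on $f$. After partial results in \cite{HH,BHH,MST}, this was proved by H\`a, Nguyen, Trung and Trung \cite{HNTT}, with monomial ideals whose generators have degrees growing with $f$. This leaves open what happens in a fixed degree, above all for edge ideals of graphs.

In their study of whisker graphs, Herzog, Hibi and Qureshi \cite{HHQ} recorded the expectation that depth functions of edge ideals are tame, and in particular non-increasing. Monotonicity has recently been proved by Wang and Lu \cite{WL}, for all monomial ideals generated in degree $2$, as a consequence of a formula for $\depth(S/I^k)$. They raise the converse question whether every non-increasing function comes from an edge ideal, and observe that $1,1,0,0,\ldots$ does not. There was reason to expect many more restrictions. For a connected non-bipartite graph, Hien, Lam and Trung \cite{HLT} showed that $f(1)=1$ forces $f(2)=0$ and that $f(2)=1$ forces $f(5)=0$. They predicted that $f(k)=1$ always forces $f(k+3)=0$.

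The main result of this paper, Theorem~\ref{main}, says that every non-increasing function is the depth function of a monomial ideal generated in degree $2$. This completes the classification of the depth functions of these ideals. The ideal which we construct does not depend on the field. It is the edge ideal of a simple graph as soon as $f(1)>0$ and
\begin{equation}\label{sufficient}
f(k)-\lim f\ \geq\ \dstab(f)-2k+1\qquad\text{for all } k<\dstab(f).
\end{equation}
We deduce in Corollary~\ref{shift} that every non-increasing function is of the form $k\mapsto\depth(S/I(G)^{k+s})$ for a simple graph $G$ and some $s$. Thus monotonicity is the only law for depth functions of edge ideals which is invariant under shifting the exponent.

There are laws which depend on the exponent, and they show that (\ref{sufficient}) has the right shape. It follows from Theorem~\ref{speed} that for a simple graph without bipartite components one has
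\begin{equation}\label{necessary}
3f(k)\ \geq\ \dstab(f)-2k+2\qquad\text{for all } k\geq 2.
\end{equation}
By Proposition~\ref{sharp}, equality occurs for every $k\geq 2$ and every positive value of $f(k)$. In particular, $f(k)=1$ forces $f(2k+1)=0$, and no smaller exponent will do. Hence the prediction of \cite{HLT} fails for each $k\geq 3$, and no constant can take the place of the $3$ in $k+3$.

Finally we consider higher degrees. In Theorem~\ref{four} we give a short proof of the conjecture of Herzog and Hibi which uses only monomials of degrees $3$ and $4$. By Proposition~\ref{three}, monomials of degree at most $3$ do not suffice.

Our results on graphs rest on the formula of Wang and Lu. We need it in a form which treats loops like other edges, together with some properties of the invariant $\mu$ occurring in it. These are proved in Section~\ref{formulasection}.

\section{Powers of quadratic monomial ideals}\label{formulasection}

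Throughout, $K$ is a field, and numerical functions are defined on the positive integers and have values in $\NN=\{0,1,2,\ldots\}$. A graph $G$ on a finite set $V$ may have loops, and it is \emph{simple} if it has none. Its edge ideal $I(G)\subset S=K[x_v: v\in V]$ is generated by the monomials $x_ux_v$ with $u$ adjacent to $v$, so that a loop at $v$ contributes $x_v^2$. Every monomial ideal generated in degree $2$ is of this form.

For $U\subset V$ let $N(U)$ be the set of vertices adjacent to some vertex of $U$, and let $N[U]=U\cup N(U)$. A vertex with a loop is adjacent to itself. In particular it is not isolated, and a graph containing it is not bipartite. We write $c(U)$ for the number of components of the induced subgraph $G[U]$, and $b(U)$ for the number of bipartite ones, isolated vertices included.

The sets $F$ with $F\cap N(F)=\emptyset$ are called independent and form the simplicial complex $\Ind(G)$. For a simplicial complex $\Delta$ we set
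\[
\eta(\Delta)=\inf\{p:\ \Ht_{p-1}(\Delta;K)\neq 0\},
\]
and we abbreviate $\eta(\Ind(G))$ to $\eta(G)$. Then $\eta(G)=0$ if $G$ is empty. If $G$ has an isolated vertex, then $\Ind(G)$ is a cone and $\eta(G)=\infty$.

For $a\in\NN^V$ let $G^a$ be the simple graph which has $a_v$ copies of each vertex $v$, two distinct copies being adjacent when their originals are. Then $x^a\in I(G)^k$ if and only if the matching number $\nu(G^a)$ is at least $k$.

Let $C$ be a connected graph which is not an isolated vertex. An \emph{inflation} of $C$ is a graph $\Gamma=C^a$ with all $a_v>0$. It is again connected. We call $\Gamma$ \emph{critical} in the following two cases:
\begin{itemize}
\item $C$ is not bipartite, and $\Gamma-v$ has a perfect matching for every vertex $v$;
\item $C$ is bipartite, and $\Gamma-u-v$ has a perfect matching whenever $u$ and $v$ lie in opposite classes.
\end{itemize}
In the second case $\Gamma$ itself has a perfect matching. Let $\mu(C)$ be the least matching number of a critical inflation of $C$. For an isolated vertex we set $\mu=0$, and for $U\subset V$ we let $\mu(U)$ be the sum of the numbers $\mu(C)$ over the components $C$ of $G[U]$. A single vertex with a loop has $\mu=0$, a triangle has $\mu=1$, and every component with at least two vertices has $\mu\geq 1$. For simple graphs, critical inflations were studied in \cite{LT,LTT} by means of ear decompositions, in connection with an invariant of Frank \cite{Fr}.

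\begin{Theorem}[Wang--Lu]\label{formula}
For $U\subset V$ set $\delta(U)=b(U)+\eta(G-N[U])$. Then for all $t\geq 0$,
\[
\depth(S/I(G)^{t+1})=\min\{\delta(U):\ U\subset V,\ \mu(U)\leq t\}.
\]
In particular, the depth function of $I(G)$ is non-increasing.
\end{Theorem}

This is our version of \cite[Theorems 1.1 and 5.1]{WL}, where $\mu$ is defined by $T$-joins. The proof below follows the strategy of that paper, which combines degree complexes with the homology of secant complexes. It needs two lemmas.

Let $\Gamma$ be a simple graph on a set $W\neq\emptyset$, and write $|\Gamma|=|W|$. We identify the augmented chain complex of the simplex on $W$ with the exterior algebra $\bigwedge K^W$, with basis $e_P$, $P\subset W$, and $\partial e_w=1$. A \emph{matching cycle of order $s$} is an element $0\neq z\in\bigwedge^{2s}K^W$ with $\partial z=0$ which involves only those $e_P$ for which $\Gamma[P]$ has a perfect matching. The element $1$ is a matching cycle of order $0$, and a non-zero product of matching cycles is a matching cycle. The kernel of $\partial$ is $\bigwedge E$, where $E$ is spanned by the differences $e_u-e_w$. Therefore
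\begin{equation}\label{top}
2s\leq|\Gamma|-1.
\end{equation}
If equality holds, then $z$ is a multiple of $\partial e_W$, and so every $\Gamma-v$ has a perfect matching. This cannot happen if $\Gamma$ is bipartite and has an edge. For related uses of products of cycles, see \cite{HHQ,SS,WL}.

\begin{Lemma}\label{cycles}
Let $C$ be a connected graph which is not an isolated vertex, and let $t\in\NN$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\mu(C)\leq t$;
\item[(ii)] some inflation $\Gamma$ of $C$ has a matching cycle of order $s$ with $|\Gamma|-1-s\leq t$;
\item[(iii)] $C$ has a critical inflation with matching number $t$.
\end{enumerate}
In particular, $\mu(C)$ is finite.
\end{Lemma}

\begin{proof}
It is clear that (iii) implies (i). Assume (i), and take a critical inflation on $W$ with matching number $\mu(C)$. If $C$ is not bipartite, then $\partial e_W$ is a cycle as required in (ii). If $C$ is bipartite and $W$ has classes $X$ and $Y$, we take $\partial e_X\wedge\partial e_Y$.

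Assume (ii). After adding copies of vertices we have $|\Gamma|-1-s=t$, and then $s\leq t$ by (\ref{top}). Among all inflations $\Gamma$ and matching cycles $z$ with $|\Gamma|-1-s=t$, choose a pair with $s$ maximal. We show that $\Gamma$ is critical and $\nu(\Gamma)=t$.

Let $u\neq w$ be vertices of $\Gamma$ whose originals have a common neighbor in $C$. Let $v$ be a copy of this neighbor in $\Gamma$, and add a new copy $v'$. Then $\omega=(e_{v'}-e_v)\wedge(e_u-e_w)$ is a matching cycle of order $1$ of the enlarged graph. The maximality of $s$ gives $z\wedge\omega=0$, and the terms containing $e_{v'}$ show that $z\wedge(e_u-e_w)=0$. By linearity this equation holds whenever the originals of $u$ and $w$ are joined by a walk of even length. Let $E'$ be the span of all these differences. Then $z$ is divisible by the product of a basis of $E'$.

If $C$ is not bipartite, then $E'=E$. Hence $2s=|\Gamma|-1$, the graph $\Gamma$ is critical, and $\nu(\Gamma)=s=t$. If $C$ is bipartite and $\Gamma$ has classes $X$ and $Y$, then $z$ is divisible by $\partial e_X\wedge\partial e_Y$. Since (\ref{top}) is strict, $z$ is a scalar multiple of this element. Hence $\Gamma$ is critical, $|\Gamma|=2s+2$, and $\nu(\Gamma)=s+1=t$.

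The last assertion follows from (ii) with $z=1$.
\end{proof}

For $P\subset W$ let $\rho(P)=|P|-\nu(\Gamma[P])$. This is the least number of edges and vertices of $\Gamma$ needed to cover $P$. It is monotone in $P$ and additive over the components of $\Gamma$. The complexes $\Sigma_s(\Gamma)=\{P:\rho(P)\leq s\}$ are the secant complexes of $\Gamma$. The next lemma is contained in \cite[Lemma 3.1]{WL}.

\begin{Lemma}\label{secant}
Let $\Gamma$ be a connected simple graph. If $\Ht_{p-1}(\Sigma_s(\Gamma);K)\neq 0$, then $p=2s$ and $\Gamma$ has a matching cycle of order $s$.
\end{Lemma}

\begin{proof}
This is clear if $s=0$ or $n=|\Gamma|\leq 2$. Otherwise let $L\subset K[y_w:w\in W]$ be generated by the squarefree monomials $y^{W\setminus e}$, where $e$ is an edge of $\Gamma$. Ficarra and Moradi \cite{FM} proved that all powers of $L$ have a linear resolution when $\Gamma$ is connected. The upper Koszul complex of $L^s$ in degree $(s,\ldots,s)$ consists of the sets covered by $s$ edges, so it equals $\Sigma_s(\Gamma)$. By \cite[Theorem 1.34]{MS} we get $\Tor_p(L^s,K)_{(s,\ldots,s)}\neq 0$. Thus $sn=s(n-2)+p$, that is, $p=2s$. Finally, the faces of $\Sigma_s(\Gamma)$ of cardinality $2s$ have perfect matchings.
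\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $I=I(G)$ and $a\in\NN^V$. Let $W$ be the vertex set of $\Gamma=G^a$ and $\pi\colon W\to V$ the projection. For $F\in\Ind(G)$ put $P(F)=W\setminus\pi^{-1}(N(F))$. In $S_F=S[x_v^{-1}:v\in F]$ the ideal $I$ is generated by $I(G-N[F])$ and the variables $x_v$, $v\in N(F)$. Hence the largest power of $IS_F$ containing $x^a$ has exponent $|W|-\rho(P(F))$. If $F$ is not independent, then $IS_F=S_F$. Therefore
\[
\Delta(G,a,t):=\{F:x^a\notin I^{t+1}S_F\}=\{F\in\Ind(G):\rho(P(F))\geq|W|-t\}.
\]
By Takayama's formula \cite{Ta}, $\depth(S/I^{t+1})$ is the minimum of the numbers $|B|+\eta(\link B)$, where $a\in\NN^V$ and $B$ is a face of $\Delta(G,a,t)$ on which $a$ vanishes. This link is $\Delta(G-N[B],a',t')$, where $a'$ is the restriction of $a$ and $t'=t-\sum_{v\in N(B)}a_v\geq 0$. We prove two statements for arbitrary $G$ and $t\geq 0$:
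\begin{enumerate}
\item[(A)] If $\Ht_{p-1}(\Delta(G,a,t))\neq 0$, there is a set $U$ with $\mu(U)\leq t$ and $\delta(U)\leq p$.
\item[(B)] If $G[U]$ has no isolated vertex and $\mu(U)\leq t$, there is a vector $a$ with $\eta(\Delta(G,a,t))=\delta(U)$.
\end{enumerate}
They imply the theorem. For the lower bound on the depth, apply (A) to $G-N[B]$ and replace $U$ by $U\cup B$. For the upper bound, let $B$ be the set of isolated vertices of $G[U]$, apply (B) to $G-N[B]$ and $U\setminus B$, and extend $a$ by zero.

Let $R=K[y_w:w\in W]$, $J_r=(y^P:\rho(P)\geq r)$ and $J=J_{|W|-t}$. For a $\ZZ^W$-graded $R$-module $M$, let $M_P$ be its component in the squarefree degree $P$. We form the complex
\[
\Psi(M)=\bigoplus_{F\in\Ind(G)}M_{P(F)},
\]
graded by $|F|$, whose differential is the alternating sum of the multiplication maps $M_{P(F)}\to M_{P(F\setminus v)}$. The functor $\Psi$ is exact. The complexes $\Psi(J)$ and $\Psi(R(-Q))$, $Q\subset W$, are the augmented chain complexes of $\Delta(G,a,t)$ and of $\Ind(G-N(\pi Q))$. Applying $\Psi$ to the minimal free resolution of $J$, whose shifts are squarefree, we obtain a spectral sequence
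\begin{equation}\label{spectral}
\bigoplus_{Q\subset W}\Tor_i(J,K)_Q\otimes\Ht_{q-1}\big(\Ind(G-N(\pi Q))\big)\ \Longrightarrow\ \Ht_{i+q-1}(\Delta(G,a,t)).
\end{equation}
An isolated vertex of $G[\pi Q]$ is also an isolated vertex of $G-N(\pi Q)$. So $Q$ contributes only if $G[\pi Q]$ has no isolated vertex, and then $N(\pi Q)=N[\pi Q]$.

\medskip
Proof of (A). By (\ref{spectral}) there are $i$ and $Q$ with $\Tor_i(J,K)_Q\neq 0$ such that, for $U=\pi Q$, the graph $G[U]$ has no isolated vertex and $\eta(G-N[U])\leq p-i$. We have to show that $\mu(U)\leq t$ and $b(U)\leq i$. The components $\Gamma_j$ of $\Gamma[Q]$ are inflations of the components $C_j$ of $G[U]$.

Choose $r\geq|W|-t$ with $\Tor_i(J_r/J_{r+1},K)_Q\neq 0$. In degree $Q$, the Koszul complex of $J_r/J_{r+1}$ has a basis indexed by the sets $P\subset Q$ with $\rho(P)=r$, where $P$ has homological degree $|Q|-|P|$. Since $\rho$ is monotone and additive, this complex is the direct sum, over all decompositions $r=\sum r_j$, of the tensor products of the cochain complexes of the pairs $(\Sigma_{r_j}(\Gamma_j),\Sigma_{r_j-1}(\Gamma_j))$. Hence there are decompositions $r=\sum r_j$ and $i=\sum i_j$ such that the $j$th pair has homology in dimension $|\Gamma_j|-i_j-1$. By the exact sequence of the pair and Lemma~\ref{secant}, $\Gamma_j$ has a matching cycle of some order $s_j$, where
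\[
(r_j,\ |\Gamma_j|-i_j)=(s_j,\ 2s_j)\quad\text{or}\quad(s_j+1,\ 2s_j+1).
\]
Lemma~\ref{cycles} gives $\mu(C_j)\leq|\Gamma_j|-1-s_j\leq|\Gamma_j|-r_j$, and so $\mu(U)\leq|Q|-r\leq t$. Moreover $i_j\geq|\Gamma_j|-1-2s_j\geq 0$, and the last inequality is strict if $C_j$ is bipartite. Thus $b(U)\leq i$.

\medskip
Proof of (B). If $U=\emptyset$, take $a=0$. Otherwise Lemma~\ref{cycles} provides a vector $a$ with support $U$ such that $\nu(\Gamma)=t$ and all components of $\Gamma$ are critical. Let $W_j$ be their vertex sets. Since $\rho(W)=|W|-t$, we have $y^P\in J$ if and only if $\rho(P\cap W_j)=\rho(W_j)$ for all $j$. For a non-bipartite component of $G[U]$, criticality shows that this means $P\supset W_j$. For a bipartite one, it means that $P$ contains one of the two classes $X_j$, $Y_j$ of $W_j$. Hence $J$ is the product of the corresponding ideals $(y^{W_j})$ and $(y^{X_j},y^{Y_j})$, and its minimal resolution is the tensor product of their resolutions. The only shift $Q$ for which $G[\pi Q]$ has no isolated vertex is $Q=W$. It occurs once, in homological degree $b(U)$. Now (B) follows from (\ref{spectral}).
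\end{proof}

To apply the formula we need estimates for $\mu$ and $\eta$.

\begin{Lemma}\label{mu}
{\rm (a)} If $U\subset U'\subset V$, then $\mu(U')+c(U')\leq\mu(U)+c(U)+|U'\setminus U|$.

{\rm (b)} Let $C$ be connected and $Y$ a non-empty proper subset of its vertex set. If $C[Y]$ has $q$ components with an odd number of vertices, then $2\mu(C)\geq|Y|+q$.

{\rm (c)} If $C$ is simple, connected and non-bipartite, and $u$ is a leaf of $C$, then $\mu(C)\geq\mu(C-u)+1$.
\end{Lemma}

\begin{proof}
(a) We may assume that $U'=U\cup\{v\}$. Let $C_1,\ldots,C_p$ be the components of $G[U]$ adjacent to $v$. Then $c(U')=c(U)-p+1$, and the case $p=0$ is clear. Let $p>0$. Choose inflations $\Gamma_j$ of $C_j$ and matching cycles $z_j$ of order $s_j$ with $|\Gamma_j|-1-s_j\leq\mu(C_j)$. If $C_j$ is an isolated vertex, take $\Gamma_j=C_j$ and $z_j=1$. The graphs $\Gamma_j$ and one copy of $v$ form an inflation of the component $C$ of $v$ in $G[U']$, with matching cycle $z_1\wedge\cdots\wedge z_p$. By Lemma~\ref{cycles},
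\[
\mu(C)\leq\sum_j(|\Gamma_j|-s_j)\leq\sum_j\mu(C_j)+p.
\]

(b) Take a critical inflation with matching number $\mu(C)$, and regard $Y$ as a subset of it by choosing one copy of each vertex. Since $Y$ is a proper subset, some maximum matching covers $Y$. Each of the $q$ odd components has a vertex which is matched outside of $Y$.

(c) Let $v$ be the neighbor of $u$, and $\Gamma=C^a$ a critical inflation with $\nu(\Gamma)=\mu(C)$. Copies of $u$ can only be matched to copies of $v$, so deleting a copy of $v$ shows that $a_v>a_u$. Remove all copies of $u$ and $a_u$ copies of $v$. This gives an inflation $\Gamma'$ of $C-u$. For a vertex $w$ of $\Gamma'$, take a perfect matching of $\Gamma-w$ and drop the edges at the copies of $u$. Up to a permutation of the copies of $v$, what remains is a perfect matching of $\Gamma'-w$. Hence $\Gamma'$ is critical, and $\nu(\Gamma')=\mu(C)-a_u$.
\end{proof}

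The next lemma is a standard filtration argument; compare \cite{Me} for bounds of this kind.

\begin{Lemma}\label{eta}
Let $H$ be a graph with $\eta(H)<\infty$, and let $Z$ be a set of vertices of $H$. Then there is an independent set $A\subset Z$ with $|A|+\eta(H-Z-N(A))\leq\eta(H)$.
\end{Lemma}

\begin{proof}
Filter the augmented chain complex of $\Ind(H)$ by $|F\cap Z|$. The associated graded complex is the direct sum, over the independent sets $A\subset Z$, of the augmented chain complexes of $\Ind(H-Z-N(A))$ shifted by $|A|$. It has homology in every degree in which the original complex does.
\end{proof}

\section{Graphs with prescribed depth function}

In this section we prove the main result. The idea is to build one set $V_j$ with $\mu(V_j)=j$ and $\delta(V_j)=f(j+1)$ for each $j$. Additional vertices then force every competing set to contain one of the $V_j$, while Lemma~\ref{mu}(b) prevents it from meeting a second one.

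\begin{Theorem}\label{main}
A numerical function $f$ is the depth function of a monomial ideal generated in degree $2$ if and only if it is non-increasing.

More precisely, for each non-increasing $f$ there is a graph $G$ such that, over every field,
\[
\depth(S/I(G)^k)=f(k)\quad\text{for all } k\geq 1.
\]
This graph is connected if $\lim f=0$, and it is simple if $f(1)>0$ and {\rm (\ref{sufficient})} holds.
\end{Theorem}

\begin{proof}
The necessity is part of Theorem~\ref{formula}. Conversely, let $f$ be non-increasing. By the same theorem, adding a disjoint edge to a graph raises its depth function by $1$. Indeed, the edge contributes $1$ to $b(U)$ if it meets $U$, and it suspends $\Ind(G-N[U])$ otherwise. Thus the positive constant functions come from disjoint edges, and the zero function comes from a single loop. For the remaining functions we may assume that $\lim f=0$.

Set $T=\dstab(f)-1$ and $d_j=f(j+1)$, so that $d_0\geq\cdots\geq d_{T-1}>d_T=0$. For $j=0,\ldots,T$ let
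\[
\lambda_j=\max\{0,\ T-2j-d_j\}.
\]
Let $G_j$ be the disjoint union of $j$ triangles, $d_j$ isolated vertices, and $\lambda_j$ single vertices carrying a loop. Its vertex set $V_j$ is not empty. The graph $G$ is obtained from the disjoint union of $G_0,\ldots,G_T$ in two steps:
\begin{enumerate}
\item[(i)] for $i\neq j$, join each vertex of $V_i$ to each vertex of $V_j$;
\item[(ii)] for each $(v_0,\ldots,v_T)\in V_0\times\cdots\times V_T$, add $d_0$ new vertices whose neighbors are exactly $v_0,\ldots,v_T$.
\end{enumerate}
Let $L$ be the set of vertices added in (ii). The graph $G$ is connected. Condition (\ref{sufficient}) says that all $\lambda_j$ vanish, and then $G$ is simple.

For $t\leq T$ we have $N[V_t]=V$, $\mu(V_t)=t$ and $b(V_t)=d_t$. Hence $\depth(S/I(G)^{t+1})\leq d_t$, and the depth is $0$ for all $t\geq T$. It remains to show that $\delta(U)\geq d_t$ whenever $\mu(U)\leq t<T$.

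We may assume that $\delta(U)$ is finite. Apply Lemma~\ref{eta} to $H=G-N[U]$ and the set $Z$ of vertices of $H$ outside of $L$. The graph $H-Z-N(A)$ consists of isolated vertices and has finite $\eta$, so it is empty. The vertices of $A$ are isolated in $G[U\cup A]$. Therefore $U'=U\cup A$ satisfies
\[
L\subset N[U'],\qquad \mu(U')=\mu(U)\leq t,\qquad b(U')=b(U)+|A|\leq\delta(U).
\]
We show that $b(U')\geq d_t$.

Suppose first that $U'$ contains none of the sets $V_j$, and choose $v_j\in V_j\setminus U'$ for each $j$. The $d_0$ vertices attached to $(v_0,\ldots,v_T)$ lie in $N[U']$ and have no neighbor in $U'$. So they are isolated vertices of $G[U']$, and $b(U')\geq d_0\geq d_t$.

Now suppose that $V_j\subset U'$. Assume that $U'$ also contains a vertex of some $V_i$ with $i\neq j$. Then the component of this vertex in $G[U']$ properly contains $V_j$, and Lemma~\ref{mu}(b) with $Y=V_j$ gives
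\[
2\mu(U')\geq(3j+d_j+\lambda_j)+(j+d_j+\lambda_j)\geq 2T,
\]
a contradiction. Hence $U'\subset V_j\cup L$. Each vertex of $L$ has exactly one neighbor in $V_j$, so $G[U']$ arises from $G_j$ by attaching leaves. The $j$ components containing a triangle show that $j\leq\mu(U')\leq t$. It follows that $b(U')=d_j\geq d_t$.
\end{proof}

\begin{Corollary}\label{shift}
Let $f$ be a non-increasing function and $\sigma=\dstab(f)$.
\begin{enumerate}
\item[(a)] For each $s\geq\max\{1,\sigma-2\}$ there is a simple graph $G$, connected if $\lim f=0$, with $\depth(S/I(G)^{k+s})=f(k)$ for all $k\geq 1$.
\item[(b)] For each $m\geq 1$ there is a connected simple graph $G$ with $\depth(S/I(G)^k)=f(k)+m$ for $k=1,\ldots,m$.
\item[(c)] If $f(1)>0$ and $f(1)>f(2)>\cdots>f(\sigma)$, then $f$ is the depth function of the edge ideal of a simple graph.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Set $g(k)=f(1)+\sigma+s$ for $k\leq s$ and $g(k)=f(k-s)$ for $k>s$. Then $\dstab(g)=\sigma+s$. Condition (\ref{sufficient}) for $g$ is obvious for $k\leq s$, and for $k>s$ its right-hand side is at most $\sigma-s-1\leq 1$.

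(b) The function with values $f(k)+m$ for $k\leq m$ and $0$ for $k>m$ satisfies (\ref{sufficient}).

(c) Here $f(k)-\lim f\geq\sigma-k\geq\sigma-2k+1$.
\end{proof}

\section{Depth stability for simple graphs}

The loops in the preceding construction are non-bipartite components with $\mu=0$. A simple graph has no such components, and this limits how long its depth function can stay above the limit. Recall that the limit is the number of bipartite components of the graph, by a theorem of Trung \cite[Theorem 4.4]{Tr}.

\begin{Theorem}\label{speed}
Let $G$ be a simple graph with $\ell$ bipartite components, and let $f$ be the depth function of $I(G)$. Let $k\geq 2$ and $d=f(k)$. Then
\[
f(2k-2+d+2j)\leq d-j\quad\text{for } j=0,\ldots,d-\ell.
\]
In particular, $\dstab(I(G))\leq 2k-2+3d-2\ell$. If $G$ is bipartite, both statements hold with $k-1$ in place of $2k-2$.
\end{Theorem}

For $U\subset V$ let $g(U)$ be the number of components of $G$ which meet $U$, and set
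\[
\psi(U)=\mu(U)+c(U)-g(U)+\eta(G-N[U]).
\]
Note that $\psi(U)\geq\mu(U)$. We derive the theorem from the next lemma. The last case of its proof uses the classical way of connecting a dominating set, see \cite{DM}.

\begin{Lemma}\label{step}
If $\ell<\delta(U)<\infty$, then there is a set $U'$ with $\delta(U')<\delta(U)$ and $\psi(U')\leq\psi(U)+2$.
\end{Lemma}

\begin{proof}
We use descending induction on $|U|$. Let $H=G-N[U]$.

Suppose first that a vertex $w$ of $H$ has a neighbor $v$ outside of $H$. Then $v\in N(U)\setminus U$. Let $Z$ be the set of vertices of $H-w$ adjacent to $v$ or to $w$. Choose $A$ by Lemma~\ref{eta}, and put $H'=H-Z-N(A)$. We have $w\in N(A)$, since otherwise $w$ would be an isolated vertex of $H'$. In particular $A\neq\emptyset$. For $U'=U\cup\{v,w\}\cup A$ we get
\[
G-N[U']=H'\quad\text{and}\quad\eta(H')\leq\eta(H)-|A|.
\]
Every component of $G[U']$ contains a component of $G[U]$, so $b(U')\leq b(U)$ and $g(U')=g(U)$. Hence $\delta(U')<\delta(U)$, and Lemma~\ref{mu}(a) gives $\psi(U')\leq\psi(U)+2$.

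Next suppose that $H$ is a non-empty union of components of $G$. Pick a vertex $w$ of $H$ and apply Lemma~\ref{eta} with $Z=N(w)$. As before, $A\neq\emptyset$. Passing to $U'=U\cup\{w\}\cup A$ adds a star as a new component. This raises $b$ and $g$ by $1$, raises $\mu+c$ by at most $|A|+1$, and lowers $\eta$ by at least $|A|$. Thus $\delta(U')\leq\delta(U)$ and $\psi(U')\leq\psi(U)$. Either we are done, or $\delta(U')=\delta(U)$ and the induction hypothesis applies to $U'$.

Finally suppose that $H$ is empty, so that $N[U]=V$ and $b(U)>\ell$. By Lemma~\ref{mu}(a) it is enough to lower $b(U)$ by adding at most two vertices. Since $b(U)>\ell$, some bipartite component $C$ of $G[U]$ lies in a component $D$ of $G$ which contains a further component of $G[U]$ or is not bipartite.

If $D$ contains further components, then $D$ is covered by the closed neighborhood of $C$ and that of their union. As $D$ is connected, a path of length at most $3$ joins $C$ to one of them. Adding its inner vertices lowers $b(U)$.

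Otherwise $D$ is not bipartite, and each vertex of $D$ outside of $C$ has a neighbor in $C$. Color $C$ properly with two colors, and give each other vertex of $D$ the color opposite to that of one of its neighbors in $C$. Some edge of $D$ has ends of equal color. Adding these ends turns $C$ into a non-bipartite component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{speed}]
Let $t=k-1\geq 1$, and choose $U$ with $\mu(U)\leq t$ and $\delta(U)=d$. Since $G$ is simple, each non-bipartite component of $G[U]$ has $\mu\geq 1$. Hence $c(U)\leq b(U)+t$, and $c(U)=b(U)$ if $G$ is bipartite. For $U\neq\emptyset$ we have $g(U)\geq 1$, and therefore
\[
\psi(U)\leq 2t+d-1,\qquad\text{and}\qquad\psi(U)\leq t+d-1\ \text{ if $G$ is bipartite}.
\]
These inequalities also hold for $U=\emptyset$, since then $\psi(U)=d$. Applying Lemma~\ref{step} at most $j$ times, we find $U'$ with $\delta(U')\leq d-j$ and $\mu(U')\leq\psi(U')\leq\psi(U)+2j$. Theorem~\ref{formula} now yields the first assertion, and the case $j=d-\ell$ is the bound for $\dstab(I(G))$.
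\end{proof}

For $\ell=0$ we obtain (\ref{necessary}). This inequality cannot be improved.

\begin{Proposition}\label{sharp}
For all $k\geq 2$ and $d\geq 1$ there is a connected non-bipartite simple graph $G$ with
\[
\depth(S/I(G)^k)=d\quad\text{and}\quad\dstab(I(G))=2k-2+3d.
\]
\end{Proposition}

\begin{proof}
Let $t=k-1$. Take $t$ disjoint triangles, with total vertex set $Y$, and attach a whisker to each vertex of $Y$. Add a path $p_1,\ldots,p_{3d+1}$, and join $p_1$ to one vertex of each triangle. The set $Y\cup\{p_3,p_6,\ldots,p_{3d}\}$ has $\mu=t$ and $\delta=d$. Hence $\depth(S/I(G)^k)\leq d$.

Now let $\delta(U)=0$. Then $N[U]=V$, and $G[U]$ has no bipartite component. The neighbor of each leaf of $G$ belongs to $U$, since otherwise the leaf would be an isolated vertex of $G[U]$. So $U$ contains $Y$ and $p_{3d}$. The component of $p_{3d}$ contains an odd cycle, and hence $U$ contains $p_1,\ldots,p_{3d}$. Thus $G[U]$ is connected, and $G[Y\cup\{p_1\}]$ is obtained from it by deleting at least $3d-1$ leaves, one after another. By Lemma~\ref{mu}(c) and (b),
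\[
\mu(U)\geq 3d-1+\mu(Y\cup\{p_1\})\geq 3d-1+2t.
\]
Therefore $\dstab(I(G))\geq 2k-2+3d$. By Theorem~\ref{speed}, this inequality and the inequality $\depth(S/I(G)^k)\leq d$ are both equalities.
\end{proof}

The case $d=1$ settles the problem of Hien, Lam and Trung.

\begin{Corollary}\label{one}
Let $G$ be a connected non-bipartite simple graph and $k\geq 2$. If $\depth(S/I(G)^k)=1$, then $\depth(S/I(G)^{2k+1})=0$. For each $k\geq 2$ there is such a graph with $\depth(S/I(G)^j)=1$ for $j=k,\ldots,2k$.
\end{Corollary}

\begin{Remark}
For $k=3$ and $d=1$ the graph of Proposition~\ref{sharp} has $16$ vertices, and $\depth(S/I(G)^j)=1$ for $j=3,4,5,6$. Moreover, the third power of the edge ideal of $G-N[p_3]$ has a quotient of depth $0$, as one sees by taking $U=Y$. So this graph is also a counterexample to the last theorem stated in the introduction of \cite{HLT} (we refer to the arXiv version). It shows as well that the inequality $\mu(U\cup\{v\})\leq\mu(U)+1$ of \cite[Lemma 1.4]{HLT} can fail when $v$ is adjacent to several components of $G[U]$. Indeed, $\mu(Y)=2$ and $\mu(Y\cup\{p_1\})=4$. That the depth first vanishes at the seventh power can be checked independently with the criterion of Lam and Trung \cite[Theorem 3.6]{LT}.
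\end{Remark}

Theorem~\ref{speed} also shows that the numerical conditions of the previous section are nearly optimal. Let $f$ be the depth function of a simple graph, with $\lim f=0$ and $\sigma=\dstab(f)$. If $k\geq 2$ and $f(k)=f(\sigma-1)$, then the case $j=1$ gives $f(k)\geq\sigma-2k$, which differs from (\ref{sufficient}) only by $1$. By Corollary~\ref{one}, the function $1,\ldots,1,0,0,\ldots$ requires a shift $s\geq\sigma-3$ in Corollary~\ref{shift}(a). Finally, odd cycles are indispensable there: for $2,2,2,2,1,1,\ldots$ no shift $s\geq 1$ works with a bipartite graph.

\section{Monomial ideals of degrees three and four}

We now show that all restrictions disappear in degree $4$. As in the examples of \cite{HH,BHH}, the ideal contains powers of some of the variables, and the depth is governed by the remaining ones.

\begin{Theorem}\label{four}
Every convergent numerical function $f$ is, over every field, the depth function of a monomial ideal generated in degrees $3$ and $4$.
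\end{Theorem}

\begin{proof}
Let $\sigma=\dstab(f)$, and let $M$ be a positive integer with $M\geq f(k)$ for all $k$. The variables of $S$ are a variable $z$, disjoint sets $Y_1,\ldots,Y_\sigma$ with $|Y_j|=3j-1$ and union $Y$, and a set $X$ with $|X|=M+M\binom{3\sigma-1}{2}$. For each $j$ choose $X_j\subset X$ with $|X\setminus X_j|=f(j)$. Partition $X_j$ into sets $X_w$ with at least $M$ elements each, where $w$ runs through the squarefree quadratic monomials in $Y_j$. Let $I$ be generated by
\begin{enumerate}
\item[(i)] the cubic monomials in $Y\cup\{z\}$ in which the exponent of $z$ is not $1$;
\item[(ii)] the monomials $zyy'$ with $y\in Y_i$, $y'\in Y_j$, $i\neq j$, and $zy^2$ with $y\in Y\setminus Y_\sigma$;
\item[(iii)] the monomials $zwx$ with $w$ as above and $x\in X_w$.
\end{enumerate}
By (i), $S/I^k$ is a finitely generated $K[X]$-module, so its depth can be computed over $K[X]$. As such a module it is the direct sum of the modules $K[X]/J_v$, where $v$ runs through the monomials in $Y\cup\{z\}$ and $J_v=(I^k:v)\cap K[X]$.

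Every generator has degree $3$ in $Y\cup\{z\}$. Hence $J_v=0$ if $\deg v<3k$, and these summands have depth $|X|\geq M$. Suppose that $\deg v=3k$ and that the exponent of $z$ in $v$ is not $1$. Writing this exponent as $3q$, $3q+2$ or $3q+2+2$, we see that $v$ is a product of $k$ generators of type (i). Every $v$ of degree greater than $3k$ has a divisor of this kind. So the only other summands which can be non-zero belong to $v=zu$, where $u$ is a monomial of degree $3k-1$ in $Y$.

Since all cubic monomials in $Y$ belong to $I$, a monomial $m\in K[X]$ lies in $J_{zu}$ if and only if $zum$ is divisible by a generator of type (ii) or (iii). Thus $J_{zu}$ is a proper ideal exactly when the support of $u$ lies in a single set $Y_j$, and $u$ is squarefree or $j=\sigma$. In this case $J_{zu}$ is generated by the variables in the sets $X_w$ with $w\mid u$.

If the support of $u$ is a proper subset of $Y_j$, then one of the sets $X_w$ is missing, and the summand has depth at least $M$. If the support is all of $Y_j$, the summand has depth $|X\setminus X_j|=f(j)$. Since $\deg u=3k-1$, the latter case occurs precisely for $j=\min\{k,\sigma\}$. Therefore $\depth(S/I^k)=f(\min\{k,\sigma\})=f(k)$.
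\end{proof}

The next result shows that generators of degree at least $4$ are needed already for the function $0,1,1,\ldots$.

\begin{Proposition}\label{three}
Let $I$ be a monomial ideal generated in degrees at most $3$. If $\depth(S/I)=0$, then $\depth(S/I^k)=0$ for all $k\gg 0$.
\end{Proposition}

\begin{proof}
By Brodmann's theorem it suffices to find, for infinitely many $k$, a monomial $v\notin I^{k+1}$ which is multiplied into $I^{k+1}$ by a power of each variable. Let $u\notin I$ be a monomial with $xu\in I$ for all variables $x$, and let $Y$ be its support. If $Y=\emptyset$, then $I$ is the maximal ideal and there is nothing to prove. For each variable $x$ choose a minimal generator $g_x$ of $I$ dividing $xu$. Then $\deg_xg_x=\deg_xu+1$.

Suppose that $g_y$ is a power of $y$ for some $y\in Y$, and let $v=ug_y^k$. Any other minimal generator dividing $v$ would have smaller degree in $y$ than $g_y$, and hence would divide $u$. So there is none, and $v\notin I^{k+1}$. On the other hand, $xv\in I^{k+1}$ for all variables $x$.

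Otherwise $g_y=y^2y'$ with $y'\in Y\setminus\{y\}$ for each $y\in Y$. Then $y^2\notin I$, and no squarefree monomial in $Y$ lies in $I$. So all minimal generators in $K[Y]$ have degree $3$. For $v=\prod_{y\in Y}g_y^m$ and $k=m|Y|$ it follows that $v\notin I^{k+1}$.

The exponent vectors of the $g_y$, $y\in Y$, form a strictly diagonally dominant matrix, and hence a basis of $\mathbb Q^Y$. Let $x$ be any variable, and write $g_x=xw$. Then $w\in K[Y]$ and $\deg w\leq 2$. There are integers $n>0$ and $c_y$ with $w^n=\prod_{y\in Y}g_y^{c_y}$, and comparing degrees gives $\sum c_y<n$. For all large $m$ we conclude that
\[
x^nv=g_x^n\prod_{y\in Y}g_y^{m-c_y}\in I^{k+1}.\qedhere
\]
\end{proof}

Theorems~\ref{main} and~\ref{four} determine the depth functions of monomial ideals generated in degree $2$, and of those generated in degrees at most $r$ for each $r\geq 4$. We do not have a complete description for $r=3$. For simple graphs, it remains to decide which of the functions lying between the bounds (\ref{sufficient}) and (\ref{necessary}) occur without a shift.

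\end{document}
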